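\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4,amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{S}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\des}[1]{\|#1\|}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Finite and countable modular semantics\\ for combined logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caleiro and Marcelino characterized the combination of two single-conclusion logics by the strict product of the $\omega$-powers of their partial non-deterministic matrices. This semantics is uncountable even for finite components. We show that the $\omega$-power of a finite component can always be replaced by a countable structure. We also construct an explicit finite structure that can replace it \emph{whenever any finite structure can}. The only proviso is that closed formulas behave deterministically, and no computable construction can dispense with it. The size of our structure is optimal up to a factor quadratic in the original number of truth-values.

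For ordinary finite matrices, we prove that it is decidable whether a finite replacement exists, and we determine exactly when a finite power is saturated. In contrast, with shared connectives, it is undecidable whether the combination of two given finite matrices is finite-valued.
\end{abstract}

\section{Introduction}

The combination, or fibring~\cite{Gabbay}, of two logics is the least logic extending both. A modular semantics for it should be assembled from semantics for the components. Caleiro and Marcelino~\cite{CM} obtained one using partial non-deterministic matrices (PNmatrices), extending their treatment of disjoint signatures~\cite{MC}. For multiple-conclusion logics it suffices to take a strict product $\M_1*\M_2$, which preserves finiteness. For single-conclusion logics the factors must first be saturated, and their theorem reads
\[
{\vdash_{\M_1}}\bullet{\vdash_{\M_2}}\;=\;{\vdash_{\M_1^\omega*\M_2^\omega}}.
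\]
Already a two-valued matrix has an $\omega$-power with continuum many values.

Some loss is unavoidable: for instance, no finite non-deterministic matrix characterizes the combination of classical disjunction and classical negation~\cite{CMM}. In other cases a finite power is enough, and~\cite{CM} closes by asking for a better understanding of saturation. Finite-valuedness has an intrinsic characterization for deterministic matrices~\cite{CMR}, but we know of no earlier general criterion for when the $\omega$-power can be avoided.\smallskip

In this paper we determine how far $\M^\omega$ can be shrunk. For finite $\M$, its countably many periodic sequences always suffice (Theorem~\ref{countable}). Our main result, Theorem~\ref{main}, concerns an explicit finite PNmatrix $\M^\flat$. It says that if any finite PNmatrix can play the role of $\M^\omega$, then $\M^\flat$ can. Otherwise, not even the combination of $\vdash_\M$ with classical negation has a finite semantics. The theorem requires closed formulas to behave deterministically, which is automatic for ordinary matrices and for signatures without $0$-place connectives.

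For ordinary matrices we then show that this alternative is decidable (Theorem~\ref{decide}), and that if some finite power of an $n$-valued matrix is saturated then the $n$-th power is (Theorem~\ref{powers}). Under mild conditions we also characterize the finite-valuedness of an individual combination (Theorems~\ref{identity} and~\ref{pairs}).\smallskip

The values of $\M^\flat$ record which values occur in a sequence, and the order in which they first occur. It is thus an ordered relative of the power-set structure of Feder and Vardi~\cite{FV}. Recording the order lets us apply the Graham--Rothschild theorem~\cite{GR} to an arbitrary finite semantics. The idea of making a map canonical by Ramsey theory is familiar from the work of Bodirsky and Pinsker~\cite{BP}. The difficulty here is that a valuation must make a single non-deterministic choice for all occurrences of a formula.\smallskip

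Section~\ref{prelim} fixes notation and states what we use from~\cite{CM}. Section~\ref{small} contains the two constructions and the main theorem. Section~\ref{apps} develops the applications to ordinary matrices. Section~\ref{limits} shows that several natural extensions of our results are false, and Section~\ref{conc} lists what remains open.

\section{Logics, PNmatrices and saturation}\label{prelim}

\subsection{Syntax and semantics}

Signatures are countable, and finite in algorithmic statements. We write $L_\Sigma$ for the set of formulas over $\Sigma$ and a denumerable set of variables. A formula is \emph{compound} if it is not a variable, \emph{closed} if it has no variables, and \emph{open} otherwise. Variables and $0$-place connectives have height $0$. A \emph{logic} is a substitution-invariant Tarskian consequence relation. A \emph{theory} is a set closed under consequence, and it is \emph{consistent} if it is not $L_\Sigma$.

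A \emph{PNmatrix} $\M=\tuple{V,D,\cdot_\M}$ has a set $V$ of values, a set $D\subseteq V$ of designated values, and a map $c_\M:V^n\to\wp(V)$ for each $n$-place connective $c$. It is \emph{total}, or an \emph{Nmatrix}, if $V$ and all entries are non-empty. It is a \emph{matrix} if moreover all entries are singletons. It is \emph{finite} if $V$ is. A \emph{total component} is a set $X\subseteq V$ such that the restriction $\M_X$, obtained by intersecting all entries with $X$, is total.

A \emph{prevaluation} is a map $v$ from a set of formulas closed under subformulas to $V$, with $v(c(A_1,\dots,A_n))\in c_\M(v(A_1),\dots,v(A_n))$. It is a \emph{valuation} if its domain is $L_\Sigma$. We then put $\des v=v^{-1}(D)$ and say that $\M$ \emph{realizes} $\des v$. The logic \emph{characterized} by $\M$ is defined by $\Gamma\vdash_\M A$ if every $\des v$ containing $\Gamma$ contains $A$. Its theories are the intersections of realized sets. A logic is \emph{finite-valued} if a finite PNmatrix characterizes it.

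We freely use the following standard facts~\cite{AL,BLZ}. The image of a valuation is a total component. A prevaluation with values in a total component extends to a valuation into that component. If $\M$ is finite then its valuations form a closed subset of the compact space $V^{L_\Sigma}$, and $\vdash_\M$ is compact and decidable.

Direct products, in particular the powers $\M^k$ and $\M^\omega$, are defined coordinatewise. A tuple is designated when all its coordinates are. The \emph{sum} of a family of PNmatrices is their disjoint union, with empty entries for arguments from different summands.

\subsection{Combination}

The \emph{combination} ${\vdash_1}\bullet{\vdash_2}$ of logics over $\Sigma_1$ and $\Sigma_2$ is the least logic over $\Sigma_1\cup\Sigma_2$ extending both. When a logic or PNmatrix over $\Sigma_i$ is applied to the combined language, formulas headed by a foreign connective are treated as variables.

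The values of the \emph{strict product} $\M_1*\M_2$ are the pairs of designated values, which are designated, and the pairs of undesignated values. A connective of $\Sigma_i$ constrains the $i$-th coordinate as in $\M_i$, and there are no other constraints. So its valuations are the pairs of valuations $v_1,v_2$ of the factors with $\des{v_1}=\des{v_2}$.

A PNmatrix is \emph{sound} for a logic if it realizes only theories. It is \emph{saturated} for the logic if it is sound and realizes all consistent theories, in which case it characterizes the logic. When no logic is mentioned we mean its own.

\begin{theorem}[Caleiro and Marcelino~\cite{CM}]\label{cm}
The theories of a combination are the sets that are theories of both components. If $\N_i$ is saturated for $\vdash_i$, for $i=1,2$, then $\N_1*\N_2$ characterizes ${\vdash_1}\bullet{\vdash_2}$. For every PNmatrix $\M$, the power $\M^\omega$ is saturated for $\vdash_\M$.
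\end{theorem}

We write $\vdash_\neg$ for the logic of classical negation, always on a fresh connective. It has a saturated three-valued matrix~\cite{CM}, with values $0,\frac12,1$, with only $1$ designated, and with $\neg x=1-x$.

\section{Small semantics for combined logics}\label{small}

\subsection{The countable case}

Let $\M^\per$ be the restriction of $\M^\omega$ to periodic sequences. This is a Boolean power in the sense of Foster~\cite{Foster}. For finite $\M$ it is countable and has computable tables. It is a matrix or an Nmatrix whenever $\M$ is.

\begin{lemma}\label{periodic}
If $\M$ is a finite PNmatrix then $\M^\per$ is saturated for $\vdash_\M$.
\end{lemma}
\begin{proof}
Soundness is inherited from $\M^\omega$. Let $T$ be a consistent theory. The valuations of $\M$ that designate $T$ form a non-empty compact metrizable space. By the Alexandroff--Hausdorff theorem, this space is the image of the Cantor space $\mathbb Z_2$ of $2$-adic integers under a continuous map $z\mapsto v_z$. For each formula $A$, the function $z\mapsto v_z(A)$ is continuous with finite range, so it factors through some $\mathbb Z/2^k\mathbb Z$. Hence $v(A)=(v_i(A))_{i\in\nats}$ is periodic and contains every value $v_z(A)$. Thus $v$ is a valuation of $\M^\per$ with $\des v=T$.
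\end{proof}

For infinite PNmatrices, partiality can do the work of compactness.

\begin{lemma}\label{infinite}
Suppose that $\M$ has at most $\kappa$ values, with $\kappa$ infinite, and that some connective has two or more places. Then $\vdash_\M$ has a saturated PNmatrix with at most $\kappa$ values.
\end{lemma}
\begin{proof}
List the formulas as $A_0,A_1,\dots$, subformulas first. Call a sequence of valuations $(v_i)_{i\in\nats}$ \emph{normal} if $v_j(A_j)\in D$ implies $v_i(A_j)\in D$, for all $i,j$. Then $\{A_j:v_j(A_j)\in D\}=\bigcap_i\des{v_i}$ is a theory, and every consistent theory arises in this way.

Take as values the arrays $s=(v_i(A_j))_{i,j\le n}$ obtained from normal sequences. Such an array \emph{names} $A_n$, and is designated if $v_n(A_n)\in D$. Put $s\in c(s_1,\dots,s_r)$ if $s$ extends every $s_l$ and names $c$ applied to the formulas they name. Each normal sequence gives a valuation realizing its theory.

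Conversely, for any valuation $w$ there is a substitution $\sigma$ such that $w(A)$ names $A^\sigma$. Any two arrays $w(A),w(B)$ have a common extension $w(c(A,B,\dots,B))$, and their sizes are unbounded. Their union is therefore a normal sequence. If $T$ is its theory then $\des w=\sigma^{-1}(T)$, which is a theory.
\end{proof}

\begin{theorem}\label{countable}
If $\M_1,\M_2$ are finite PNmatrices then the countable PNmatrix $\M_1^\per*\M_2^\per$ characterizes ${\vdash_{\M_1}}\bullet{\vdash_{\M_2}}$.

If they have at most $\kappa$ values, with $\kappa$ infinite, and the combined signature has a connective with two or more places, then a PNmatrix with at most $\kappa$ values characterizes the combination.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{cm} with Lemmas~\ref{periodic} and~\ref{infinite}. For the second part, first extend each $\M_i$ to the combined signature by letting foreign connectives take all values.
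\end{proof}

\subsection{The finite case}

For a sequence $\alpha$, let $\red(\alpha)$ result from keeping only the first occurrence of each term. Write $\alpha\approx\beta$ if $\red(\alpha)=\red(\beta)$. A \emph{table} over $V$ with a finite set $I$ of columns is a finite non-empty sequence of \emph{rows} $I\to V$. We write $\alpha|J$ for the restriction of a table to the columns in $J$. Restriction preserves $\approx$.

\begin{lemma}\label{glue}
Let $\alpha,\beta$ be tables with columns $I,J$, such that $\alpha|(I\cap J)\approx\beta|(I\cap J)$. Then they can be glued: there is a table $\gamma$ with columns $I\cup J$ such that $\gamma|I\approx\alpha$ and $\gamma|J\approx\beta$.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_m$ be the common reduced restriction. Let $x_j$ and $y_j$ be the first rows of $\alpha$ and $\beta$ extending $z_j$, and cut the tables into segments beginning at these rows. A row in a $j$-th segment extends some $z_i$ with $i\le j$.

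For $j=1,\dots,m$, list first $x_j\cup y_j$. Then list the remaining rows of the $j$-th segment of $\alpha$, each joined with the matching $y_i$, and then those of $\beta$, each joined with the matching $x_i$. The restriction of this list to $I$ is $\alpha$ with repetitions of earlier rows inserted, and likewise for $J$.
\end{proof}

\begin{definition}
For a finite Nmatrix $\K=\tuple{V,D,\cdot_\K}$, define $\K^\flat$ as follows.
\begin{itemize}
\item Its values are the non-empty sequences over $V$ without repetitions.
\item A sequence is designated if all its terms are in $D$.
\item $\alpha_0\in c_{\K^\flat}(\alpha_1,\dots,\alpha_n)$ if there is a \emph{witness}: a table with columns $0,\dots,n$ whose $j$-th column reduces to $\alpha_j$, and whose rows all satisfy $x_0\in c_\K(x_1,\dots,x_n)$.
\end{itemize}
For a finite PNmatrix $\M$, let $\M^\flat$ be the sum of the structures $(\prod_{X\in\mathcal X}\M_X)^\flat$, where $\mathcal X$ ranges over the non-empty sets of maximal total components of $\M$. For total $\M$ the two definitions agree.
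\end{definition}

Gluing tables with disjoint columns shows that $\K^\flat$ is total. Note also that the first terms of the values of a $\K^\flat$-valuation form a $\K$-valuation.

\begin{lemma}\label{complete}
$\M^\flat$ realizes every consistent theory of $\vdash_\M$. Hence it is saturated for $\vdash_\M$ if it is sound for it.
\end{lemma}
\begin{proof}
Write the theory as $\bigcap_{i\in\nats}\des{v_i}$. Choose for each $v_i$ a maximal total component containing its image, and let $\mathcal X$ collect these choices. Regrouping the $v_i$, with repetitions, gives valuations $v'_i$ of $\prod_{X\in\mathcal X}\M_X$ with the same intersection. Put $w(A)=\red((v'_i(A))_{i\in\nats})$. Reducing the corresponding sequences of rows gives witnesses, so $w$ is a valuation realizing the theory.
\end{proof}

\begin{definition}
A PNmatrix $\M$ is \emph{determinate} if, for each total component $X$, every closed formula has the same value under all valuations of $\M_X$.
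\end{definition}

We will show that, for determinate $\M$, every finite semantics realizing enough theories must also realize everything that $\M^\flat$ does.

Let $[k]=\{1,\dots,k\}$. A map $s:[k]\to[j]$ is a \emph{rigid surjection} if $\red(s(1),\dots,s(k))=(1,\dots,j)$. Rigid surjections are closed under composition. We use the Graham--Rothschild theorem~\cite{GR} (see~\cite{Solecki} for this terminology) in the following form, obtained by applying it once for each $j\le m$.
\begin{quote}
Given $m$ and a finite number of colours, there is $k$ such that, for every colouring of the rigid surjections $[k]\to[j]$ with $j\le m$, there is a rigid surjection $r:[k]\to[m]$ for which the colour of $s\circ r$, with $s:[m]\to[j]$ rigid, depends only on $j$.
\end{quote}

\begin{lemma}\label{ramsey}
Let $\K$ be a determinate finite Nmatrix over $\Sigma$ with both designated and undesignated values, and let $\N$ be a finite PNmatrix over a signature containing $\Sigma$. Suppose that every non-empty proper subset of $L_\Sigma$ realized by a finite power of $\K$ has the form $\des u\cap L_\Sigma$ for an $\N$-valuation $u$.

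Then for every $\K^\flat$-valuation $w$ and finite $\Theta\subseteq L_\Sigma$, some $\N$-valuation designates the same members of $\Theta$ as $w$.
\end{lemma}
\begin{proof}
Assume that $\Theta$ is non-empty and closed under subformulas. Fix a witness $\gamma_A$ for $w$ at each compound $A\in\Theta$. A closed formula $A$ has a unique value $x_A$ in $\K$, and by induction $w(A)=(x_A)$.

The \emph{leading argument} of an open compound formula is its leftmost open argument. For open $A\in\Theta$, let $U(A)$ consist of the members of $\Theta$ from which $A$ is reached by passing to leading arguments zero or more times. For a variable $p$, the set $U(p)$ is a tree with root $p$. It consists of the formulas in $\Theta$ whose leftmost variable is $p$. The plan is to store in each occurrence of $p$ the choices to be made at all formulas of $U(p)$.\smallskip

\emph{Tables for variables.} Start with $w(p)$ as a single column named $p$. Treat the other $B\in U(p)$ by increasing height. If the leading argument $A$ of $B$ is in position $j$, glue on the columns $j,0$ of $\gamma_B$, renamed $A,B$. This is possible because the common column reduces to $w(A)$ in both tables. We obtain a table $\sigma_p$ with columns $U(p)$. Its column $B$ reduces to $w(B)$, and $\sigma_p|\{A,B\}\approx\gamma_B|\{j,0\}$ for $A,B,j$ as above.\smallskip

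\emph{Tables for formulas.} For $A\in\Theta$ we define a table $\tau_A$ without repeated rows. Its columns are the pairs $(o,B)$, where $o$ is an occurrence in $A$ of a variable $p$ and $B\in U(p)$. For closed $A$ it has a single empty row. For open $A$, let $o_A$ be the leftmost variable occurrence, say of $p$. We identify occurrences in an argument with the corresponding occurrences in $A$, and require the following.
\begin{enumerate}
\item[(i)] The columns $(o_A,B)$ with $B\in U(A)$ form a table $\approx\sigma_p|U(A)$.
\item[(ii)] If $A=c(A_1,\dots,A_n)$, the columns belonging to the $j$-th argument form a table $\approx\tau_{A_j}$.
\item[(iii)] If $A=c(A_1,\dots,A_n)$, each row yields a row of $\gamma_A$, by reading column $(o_A,A)$ in position $0$, and in position $j$ either column $(o_{A_j},A_j)$ or, for closed $A_j$, the value $x_{A_j}$.
\end{enumerate}
Put $\tau_p=\red(\sigma_p)$. For open compound $A$, drop from $\gamma_A$ the constant columns of closed arguments, and name the others as in (iii). Glue on a copy of $\tau_{A_j}$ for each open argument in turn. For a non-leading argument the overlap is one column, which reduces to $w(A_j)$ on both sides. For the leading argument it consists of $(o_A,A_j)$ and $(o_A,A)$. As $A_j,A\in U(A_j)$, the two sides agree up to $\approx$, by (i) for $A_j$ and the construction of $\sigma_p$. Finally, delete repeated rows. Then (ii) and (iii) hold, and (i) is inherited from the leading argument.\smallskip

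\emph{The colouring.} Let $m_A$ be the number of rows of $\tau_A$, and $m$ the largest of these numbers. Choose $k$ by the Graham--Rothschild theorem, for $m$ and $N^{|\Theta|}$ colours, where $N$ is the number of values of $\N$. Take distinct variables $p_\alpha$, for each variable $p\in\Theta$ and each $k$-row table $\alpha$ with columns $U(p)$.

Given a rigid surjection $s:[k]\to[m_A]$, consider the table made of the rows $s(1),\dots,s(k)$ of $\tau_A$. Define $A[s]$ by replacing each occurrence $o$ of a variable $p$ in $A$ with $p_\alpha$, where $\alpha$ is the part of that table belonging to $o$. By (ii), restriction of rows defines rigid surjections $t_j:[m_A]\to[m_{A_j}]$, and
\begin{equation}\label{decomp}
A[s]=c(A_1[t_1\circ s],\dots,A_n[t_n\circ s]).
\end{equation}

For open $A$, let $v(A[s])$ be column $A$ of the table indexing the leftmost variable of $A[s]$. For closed $A$, let $v(A)=(x_A,\dots,x_A)$. This is well defined, since erasing the indices in $A[s]$ recovers $A$. By \eqref{decomp} and (iii), $v$ is a prevaluation of $\K^k$. By (i) and the surjectivity of $s$, it designates $A[s]$ exactly when $w$ designates $A$. Extend $v$ to a valuation that designates one spare variable and not another. Choose an $\N$-valuation $u$ with $\des u\cap L_\Sigma=\des v$.

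Colour each rigid $s:[k]\to[j]$ by the tuple of values $u(A[s])$, for $A\in\Theta$ with $m_A=j$. Let $r$ be given by the Graham--Rothschild theorem. Then $u'(A)=u(A[s\circ r])$ does not depend on the rigid surjection $s:[m]\to[m_A]$. By \eqref{decomp}, $u'$ is a prevaluation of $\N$ on $\Theta$, and it designates the same members of $\Theta$ as $w$. Its values lie in the image of $u$, so it extends to a valuation.
\end{proof}

\begin{proposition}\label{forced}
Let $\M$ be a determinate finite PNmatrix over $\Sigma$. Let $\N$ be a finite PNmatrix whose logic extends $\vdash_\M$, such that every non-empty consistent theory of $\vdash_\M$ is $\des u\cap L_\Sigma$ for some $\N$-valuation $u$. Then $\M^\flat$ is sound for $\vdash_\M$.
\end{proposition}
\begin{proof}
Let $\K^\flat$ be a summand of $\M^\flat$, and $w$ a valuation of it. We claim that $\M^\omega$ realizes $\des w$. If $\des w=L_\Sigma$, or if $\K$ has no designated value, the first terms of $w$ realize $\des w$ in $\K$, hence in $\M^\omega$. Otherwise Lemma~\ref{ramsey} applies, as $\K$ is determinate and its powers are sound for $\vdash_\M$. It shows that $\des w$ is closed under consequences of finite sets. By compactness $\des w$ is a consistent theory, and the claim follows.

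If some connective has two or more places, every valuation of $\M^\flat$ stays in one summand and we are done. Otherwise each formula is built on exactly one variable or $0$-place connective. This partitions $L_\Sigma$ into blocks, on which valuations of any PNmatrix can be chosen independently. On each block, a valuation of $\M^\flat$ stays in one total summand, so it designates the same formulas there as some valuation of $\M^\omega$. Joining these valuations shows that it realizes a theory.
\end{proof}

Classical negation forces the hypothesis of this proposition.

\begin{lemma}\label{neg}
Let $\vdash$ be a logic over $\Sigma$, and let $\N$ be any PNmatrix characterizing ${\vdash}\bullet{\vdash_\neg}$. Then every non-empty consistent theory $T$ of $\vdash$ is $\des u\cap L_\Sigma$ for some $\N$-valuation $u$.
\end{lemma}
\begin{proof}
Fix $B\in T$ and $C\in L_\Sigma\setminus T$. Define a map $A\mapsto A^\circ$ from the combined language to $L_\Sigma$ that fixes variables and commutes with the connectives of $\Sigma$, letting $(\neg A)^\circ$ be $C$ if $A^\circ\in T$, and $B$ otherwise. Then $T'=\{A:A^\circ\in T\}$ is a theory of both components, and omits $C$. Hence some $\N$-valuation $u$ designates $T'$ but not $C$. For $A\in L_\Sigma\setminus T$ we have $\neg A\in T'$, and $C$ follows from $A,\neg A$. So $u$ does not designate $A$.
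\end{proof}

\begin{theorem}\label{main}
For a determinate finite PNmatrix $\M$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\M^\flat$ is sound for $\vdash_\M$.
\item[(b)] For every saturated PNmatrix $\M'$, over any signature, $\M^\flat*\M'$ characterizes ${\vdash_\M}\bullet{\vdash_{\M'}}$.
\item[(c)] Condition (b) holds with some finite PNmatrix in place of $\M^\flat$.
\item[(d)] $\vdash_\M$ has a finite saturated PNmatrix.
\item[(e)] ${\vdash_\M}\bullet{\vdash_\neg}$ is finite-valued.
\end{enumerate}
If $\M_1$ and $\M_2$ both satisfy these conditions, the finite PNmatrix $\M_1^\flat*\M_2^\flat$ characterizes ${\vdash_{\M_1}}\bullet{\vdash_{\M_2}}$, whatever connectives they share.
\end{theorem}
\begin{proof}
By Lemma~\ref{complete} and Theorem~\ref{cm}, (a) implies (b), (d) and the last assertion, and each of (b) and (d) implies (c). To get (e) from (c), let $\M'$ be the three-valued saturated matrix for negation. Finally, (e) implies (a) by Lemma~\ref{neg} and Proposition~\ref{forced}.
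\end{proof}

For an Nmatrix with $n$ values, $\M^\flat$ has $\sum_{j=1}^n n!/(n-j)!<3\cdot n!$ values. No construction can improve this by more than a factor $3n^2$.

\begin{example}(Factorially many values are needed).\\
Let $V=\{0,1\}\sqcup X$ with $|X|=n-2\ge1$, and let $D=\{1\}$. For each permutation $\pi$ of $X$ and each $z\in X$, let $\M$ have connectives
\[
r_\pi(x,y)=\begin{cases}\{0,1\}&\text{if }x\in X,\ y=\pi(x),\\ \{0\}&\text{otherwise,}\end{cases}
\qquad
g_z(x)=\begin{cases}\{0,1\}&\text{if }x=z,\\ \{1\}&\text{otherwise.}\end{cases}
\]
To see that $\M^\flat$ is sound, let $w$ be a valuation of it and $F\notin\des w$. If $r_\pi(A,B)\in\des w$ then $A,B$ are variables and $w(B)=\pi(w(A))$ termwise. If $F$ is a variable, let $j$ be the position of an undesignated term in $w(F)$. If $F=g_z(A)$ then $A$ is a variable, and we let $j$ be the position of $z$ in $w(A)$. Otherwise let $j=1$. Give each variable $p$ the $j$-th term of $w(p)$, or the first term if $w(p)$ is too short. Give a compound formula the value $0$ if it is outside $\des w$ and the table permits, and $1$ otherwise. This $\M$-valuation designates $\des w$ but not $F$.

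Now take variables $p_\sigma$ indexed by the permutations of $X$. For $x\in X$ let $v_x(p_\sigma)=\sigma(x)$, and let $v_x$ choose $1$ for $r_\pi$ and $0$ for $g_z$ whenever possible. The theory $\bigcap_x\des{v_x}$ contains every $r_{\tau\sigma^{-1}}(p_\sigma,p_\tau)$ and no $g_z(p_\sigma)$. Suppose that $u$ realizes it in a sound PNmatrix, with $u(p_\sigma)=u(p_\tau)$ and $\sigma\neq\tau$. Let $\pi=\tau\sigma^{-1}$ and choose $z$ with $\pi(z)\ne z$. Then a prevaluation into the image of $u$ designates $r_\pi(p,p)$ but not $g_z(p)$, although $r_\pi(p,p)\vdash_\M g_z(p)$. So every saturated PNmatrix for $\vdash_\M$ has at least $(n-2)!$ values.\hfill$\triangle$
\end{example}

\section{Applications to ordinary matrices}\label{apps}

In this section $\M=\tuple{V,D,\cdot_\M}$ is a matrix with $n$ values. Soundness of $\M^\flat$ always refers to $\vdash_\M$.

\subsection{Finite powers}

Define the \emph{range} of a formula by $\rho(p)=V$ and $\rho(c(A_1,\dots,A_r))=c_\M(\prod_j\rho(A_j))$. It is the set of values the formula can take once its variable occurrences are made distinct. A \emph{condition} is a pair $(B,E)$ with $E\subseteq V$ and $E\cap\rho(B)\neq\emptyset$. It \emph{holds} under a valuation of $\M$, of a power of $\M$, or of $\M^\flat$, if all terms of the value of $B$ lie in $E$. For $B=c(B_1,\dots,B_r)$, consider
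\[
R=\{\bar x\in\textstyle\prod_j\rho(B_j):c_\M(\bar x)\in E\}.
\]
If $R$ is a product $E_1\times\dots\times E_r$, we say that $(B,E)$ \emph{splits} into the conditions $(B_j,E_j)$, of which there are none if $r=0$. It then holds exactly when they all do. If $R$ is not a product, $(B,E)$ is \emph{entangled}. In that case there are $\bar x,\bar y\in R$ and $j$ such that replacing $x_j$ by $y_j$ takes $\bar x$ out of $R$.

If $\rho(A)$ meets $D$, split $(A,D)$ for as long as possible, and call the resulting conditions the \emph{factors} of $A$. Each is entangled or concerns a variable. Under all the valuations above, $A$ is designated exactly when its factors hold. If $\rho(A)$ misses $D$ then $A$ is never designated. A \emph{factor of $\M$} is a factor of some formula. Factors remain factors when variable occurrences are renamed in any way.

\begin{theorem}\label{powers}
The following are equivalent: some finite power of $\M$ is saturated; $\M$ has no entangled factor; $\M^n$ is saturated. For $n\geq2$, the exponent $n$ cannot be lowered in general.
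\end{theorem}
\begin{proof}
Without entangled factors, the set realized by a valuation of a power of $\M$ depends only on the set of terms of the value of each variable. So $\M^n$ realizes whatever $\M^\omega$ does.

Suppose that $A$ has an entangled factor, with $\bar x,\bar y,j$ as above, and make its variable occurrences distinct. Write $A=A(\bar p,\bar q)$, where $\bar p$ lists the variables of the $j$-th argument of that factor. There are assignments $a,a'$ to $\bar p$ and $b,b'$ to $\bar q$ such that $A(a,b)$ and $A(a',b')$ are designated but $A(a',b)$ is not. Take disjoint copies $\bar p_i,\bar q_i$ for $i\in\nats$. Let $v_l$ assign them $a,b$ if $i<l$, and $a',b'$ otherwise. The theory $\bigcap_l\des{v_l}$ contains every $A(\bar p_i,\bar q_i)$, and no $A(\bar p_l,\bar q_i)$ with $i<l$. A valuation in a finite matrix gives equal values to two of the tuples $\bar p_i$, so it cannot realize this theory.

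Finally, let $V=[n]$ and $D=[n-1]$. For $x\in V$, let $f_x(y)$ be $n$ if $y=x$, and $1$ otherwise. There is no entangled factor. The least theory omits all $n$ formulas $f_x(p)$, while each valuation refutes just one of them.
\end{proof}

An \emph{identity formula} is a compound formula $e(p)$, with $p$ as its only variable, that computes the identity of $V$. Most familiar matrices have one, such as $p\wedge p$, $p\vee p$, $\neg\neg p$ or $(p\to p)\to p$. For these matrices, finite powers account for all finite-valued combinations.

\begin{theorem}\label{identity}
Let $\M_1,\M_2$ be finite matrices with identity formulas, possibly sharing connectives. Then ${\vdash_{\M_1}}\bullet{\vdash_{\M_2}}$ is finite-valued if and only if $\M_1^k*\M_2^k$ characterizes it for some finite $k$.
\end{theorem}
\begin{proof}
Let $\N$ characterize the combination with $N$ values, and let $k=\max(|V_1|,|V_2|)^N$. The product $\M_1^k*\M_2^k$ is sound for the combination. So it suffices to show that each consistent $T=\des u$, for an $\N$-valuation $u$, is realized by both $\M_i^k$. We treat $\M_1$, with identity formula $e$.

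For each formula $A$, choose a value $y(A)$ occurring infinitely often among the $u(e^m(A))$. Suppose that $y(A)=y(B)$. Let $C(p,\bar q)$ be a $\Sigma_1$-formula with distinct variable occurrences, all of whose compound subformulas contain $p$. We claim that, for all formulas $\bar F$,
\[
C(A,\bar F)\in T\quad\text{if and only if}\quad C(B,\bar F)\in T.
\]
Choose $m,m'$ with $u(e^m(A))=u(e^{m'}(B))$ and with $e^m(p)$ at least as high as $C$. Give each subformula $G(p,\bar q)$ of $C$ or of $e^m(p)$ the value $u(G(A,\bar F))$. For each compound subformula $G$ of $C$, give $G(e^m(p),\bar q)$ the value $u(G(e^{m'}(B),\bar F))$. The latter formulas are higher than the former, so there is no conflict. This is a prevaluation into the image of $u$, and it extends to a valuation. As $C(p,\bar q)$ and $C(e^m(p),\bar q)$ are interderivable, $C(A,\bar F)\in T$ exactly when $C(e^{m'}(B),\bar F)\in T$. The last formula is interderivable with $C(B,\bar F)$, which proves the claim.

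Count foreign-headed formulas as variables, and let $\theta$ send each variable to a fixed representative among the variables with the same $y$-value. Replacing one occurrence at a time, the claim gives $T=\theta^{-1}(T)$. Hence $T=\bigcap\des{v\circ\theta}$, where $v$ ranges over the $\M_1$-valuations designating $T$. There are at most $|V_1|^N\le k$ distinct maps $v\circ\theta$.
\end{proof}

Without identity formulas, $\M^\flat$ can succeed where all finite powers fail.

\begin{example}(Beyond finite powers).\\
Let $V=\{a,b,d,0,1\}$, with only $0$ undesignated. Let $c(a,b)=c(d,d)=0$, and let all other entries of $c$ be $1$. Formulas of height at least $2$ have range $\{1\}$. Each other formula is the only one refuted by some valuation. So the theories are the sets containing all formulas of height at least $2$, and $\M^\flat$ is sound. But $(c(p,q),D)$ is entangled, so no finite power is saturated.\hfill$\triangle$
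\end{example}

\subsection{Deciding finiteness}

\begin{lemma}\label{local}
$\M^\flat$ is sound if and only if the following holds.
\begin{itemize}
\item[$(*)$] If a factor $\varphi$ of $\M$ fails under an $\M^\flat$-valuation $w$, then some $\M$-valuation falsifies $\varphi$ and satisfies all factors that hold under $w$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume $(*)$ and let $A\notin\des w$. If $\rho(A)$ meets $D$, apply $(*)$ to a failing factor of $A$. Otherwise take the first terms of $w$. Either way an $\M$-valuation designates $\des w$ but not $A$.

Suppose that $(*)$ fails for $w$ and $\varphi$. By compactness, a finite set $\Phi$ of factors holding under $w$ entails $\varphi$ in $\M$. For each $\psi\in\Phi\cup\{\varphi\}$, choose a formula $A_\psi$ with factor $\psi$, using distinct fresh variables for all occurrences outside that factor. Obtain $A'$ from $A_\varphi$ by making the occurrences inside $\varphi$ distinct and fresh too. Then
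\[
\{A'\}\cup\{A_\psi:\psi\in\Phi\}\vdash_\M A_\varphi.
\]
Some assignment in $\M$ satisfies all those factors of these formulas that are written in fresh variables. Regard its values as one-term sequences, join it with $w$ on the formulas in the old variables, and extend. This $\M^\flat$-valuation designates the premises but not the conclusion.
\end{proof}

\begin{lemma}\label{height}
If $\M^\flat$ is sound, then the formulas in factors of $\M$ have height at most $h=1+2^n\,n^{n^{n^2}}$.
\end{lemma}
\begin{proof}
Let $(B,E)$ be a higher factor. It is entangled, so choose $\bar x,\bar y\in R$ with $\prod_j\{x_j,y_j\}\not\subseteq R$. Assign a pair of values to each variable occurrence so that the arguments of $B$ evaluate in $\M^2$ to the pairs $(x_j,y_j)$. Rename each occurrence after its pair. Now $B$ has at most $n^2$ variables, and this evaluation comes from an $\M^2$-valuation $v$.

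Along a longest branch, two proper subformulas of $B$ have the same range and compute the same function. Replacing the outer by the inner one gives a shorter formula $B'$. The ranges above it are unchanged, so $(B',E)$ is a factor, and it holds under $v$.

Give all subformulas of $B'$, and all proper subformulas of $B$, their reduced $v$-values. Give $B$ the value whose witness lists the argument tuples in $\prod_j\{x_j,y_j\}$, beginning with $\bar x$. This extends to an $\M^\flat$-valuation under which $(B',E)$ holds and $(B,E)$ fails. As $B$ and $B'$ compute the same function, $(*)$ fails.
\end{proof}

It remains to bound the number of variables. A \emph{line} in $Z^d$ is a map $\lambda:Z\to Z^d$ each of whose coordinates is constant or the identity, not all being constant. The Hales--Jewett theorem~\cite{HJ} says that, for finite $Z$ and a fixed finite number of colours, if $d$ is large then every colouring of $Z^d$ is constant on some line. For $|Z|\ge2$, distinct lines share at most one point.

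\begin{theorem}\label{decide}
It is decidable whether a finite matrix satisfies the conditions of Theorem~\ref{main}.
\end{theorem}
\begin{proof}
Whether $(B,E)$ occurs in the splitting of some formula depends only on $(\rho(B),E)$. The possible ranges are computable by a finite closure. So are the pairs $(\rho(B),E)$ that occur: start from the pairs $(Y,D)$ with $Y$ a range meeting $D$, and split in all possible ways. The ranges of formulas of height at least $h$ are also computable. Hence we can decide whether there is a factor of height above $h$. If so, we reject by Lemma~\ref{height}. Otherwise we can list the factors up to renaming, and we must decide $(*)$.

Let $q\geq1$ bound the number of variables in a formula of height at most $h$, and fix a set $Q$ of $q$ variables. A \emph{diagram} on a set of variables is an $\M^\flat$-prevaluation on the formulas of height at most $h$ in those variables. By totality, diagrams that agree on their common formulas extend jointly to a valuation.

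Consider one of the finitely many pairs $(\delta,\varphi)$, where $\delta$ is a diagram on $Q$ and $\varphi$ is a factor in these variables failing under $\delta$. An \emph{extension} is a diagram on some $Q\sqcup Z$ extending $\delta$. The \emph{type} of $p\in Z$ is its restriction to $Q\cup\{p\}$, up to the name of $p$. There are finitely many types. A \emph{recipe} assigns a value in $V$ to each variable of $Q$ and to each type, so as to falsify $\varphi$. It \emph{handles} an extension if, giving each $p\in Z$ the value of its type, it satisfies all factors holding in that extension.

A recipe handles all extensions if it handles those with $|Z|\le q$, and this can be checked. It therefore suffices to prove that $(*)$ holds exactly when every pair $(\delta,\varphi)$ has a recipe handling all extensions. Such recipes clearly give $(*)$, after renaming variables.

Conversely, assume $(*)$, and suppose that each recipe for $(\delta,\varphi)$ fails on some extension. Merging these extensions over $Q$ gives one extension $\varepsilon$, with $Z$ finite and $|Z|\ge2$, that no recipe handles. Choose $d$ by the Hales--Jewett theorem, the colours being the maps from types to $V$. Take new variables $(t,z)$, for $t$ a type and $z\in Z^d$. For each line $\lambda$, copy $\varepsilon$ by fixing $Q$ and renaming each $p\in Z$ of type $t$ to $(t,\lambda(p))$. Two copies share at most one variable outside $Q$, and it has the same type in both. So all copies extend jointly to a valuation $w$.

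Let $v$ be given by $(*)$ for $w$ and $\varphi$, and colour $z$ by the map $t\mapsto v((t,z))$. The colour of a monochromatic line, together with $v|Q$, is a recipe handling $\varepsilon$. This is a contradiction.
\end{proof}

\subsection{Disjoint combinations}

Theorem~\ref{main} concerns all combinations with a given logic at once. For most disjoint pairs its conditions are necessary as well. A \emph{trigger of width $r$} in a logic consists of a finite set $\Gamma$, a formula $C$, and distinct variables $p_1,\dots,p_r$ different from $C$, such that $\Gamma\nvdash C$ but $\Gamma,p_j\vdash C$ for each $j$. For instance, classical conjunction has the trigger $\Gamma=\{q\}$, $C=p_1\wedge q$, and classical disjunction has the trigger $\Gamma=\emptyset$, $C=p_1\vee p_2$.

\begin{theorem}\label{pairs}
Let $\M_1,\M_2$ be finite matrices over disjoint signatures, each with a designated value. Suppose that one logic has a trigger of width $1$ and the other has one of width $2$. Then their combination is finite-valued if and only if both $\M_i^\flat$ are sound, in which case $\M_1^\flat*\M_2^\flat$ characterizes it. In particular, finite-valuedness of such combinations is decidable.
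\end{theorem}
\begin{proof}
By Theorems~\ref{main} and~\ref{decide}, only necessity remains. Let a finite $\N$ characterize the combination $\vdash$. By symmetry we treat $\M_1$. Take a consistent theory $T$ of $\vdash_{\M_1}$ and finite sets $\Gamma_0\subseteq T$ and $\emptyset\neq\Delta_0\subseteq L_{\Sigma_1}\setminus T$. By Proposition~\ref{forced} and compactness, it suffices to find an $\N$-valuation designating $\Gamma_0$ and no member of $\Delta_0$.

We build layers $(\Gamma_l,\Delta_l)$ on pairwise disjoint variables, over $\Sigma_1$ for even $l$ and over $\Sigma_2$ for odd $l$. Layer $l>0$ has distinct \emph{input} variables $q_A\notin\Delta_l$, for $A\in\Delta_{l-1}$. In its own logic, no member of $\Delta_l$ follows from $\Gamma_l$, but for each input $q_A$ some member follows from $\Gamma_l,q_A$. Variable-disjoint copies of a trigger provide such a layer. Using width $2$ when available, we reach $\Delta_l=\{C\}$ and stop. A trigger with a closed conclusion ends the construction at once, so the earlier sets $\Delta_l$ are pairwise disjoint.

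Define a substitution recursively by $q_A^\theta=A^\theta$, fixing the other variables, and let $\Gamma=\bigcup_l\Gamma_l^\theta\supseteq\Gamma_0$. Then $\Gamma,A\vdash C^\theta$ for every $A\in\Delta_0$. So it suffices to show that $\Gamma\nvdash C^\theta$.

Let $L^i$ consist of the $\Sigma_i$-formulas in the variables of the $\Sigma_i$-layers. As these layers share no variables, one $\M_i^\omega$-valuation $v_i$ designates their sets $\Gamma_l$ and refutes all members of their sets $\Delta_l$. It therefore refutes their inputs too.

The substitution $\theta$ preserves the head of every formula other than an input. Induction on the size of the image then shows that $\theta$ is injective on each $L^i$. It also shows that formulas of $L^1$ and $L^2$ have the same image only when they form a pair $\{q_A,A\}$, both of whose members are refuted. On the union of the two images, give $A^\theta$ the $i$-th coordinate $v_i(A)$ for $A\in L^i$, and fill any missing coordinate with a value of matching designation. This is a prevaluation of $\M_1^\omega*\M_2^\omega$. That product is total, since the signatures are disjoint and both factors have values of both kinds. So $\Gamma\nvdash C^\theta$.
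\end{proof}

\begin{example}(Familiar matrices).\\
If $\M$ has an identity formula $e$, substituting $e^m(p)$ for $p$ makes entangled factors arbitrarily high. By Lemma~\ref{height} and Theorem~\ref{powers}, the conditions of Theorem~\ref{main} then hold exactly when $\M$ has no entangled factor. This is so for classical conjunction alone and for classical negation alone. It fails for classical disjunction and for every finite \L ukasiewicz implication, since their sets of designated entries are not products. By Theorem~\ref{pairs}, the running example of~\cite{CM}, conjunction combined with disjunction, has no finite PNmatrix. Theorem~\ref{countable} gives it a semantics of the least possible cardinality.\hfill$\triangle$
\end{example}

\section{Limitations}\label{limits}

\subsection{Connectives with at most one place}

The second part of Theorem~\ref{countable} needs its hypothesis on the signature.

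\begin{example}(The continuum can be necessary).\\
Let $\M$ have as values the countably many binary sequences that are eventually $1$, designated when they begin with $1$. Let two $1$-place connectives $f,g$ both act as the shift. Then $f^l(p)$ and $g^l(p)$ are interderivable. For each $X\subseteq\nats$ with $0\in X$ and $1\notin X$, there is a theory containing them exactly when $l\in X$.

By Lemma~\ref{neg}, any PNmatrix for ${\vdash_\M}\bullet{\vdash_\neg}$ has a valuation $u_X$ that restricts to this theory. Suppose that $u_X(p)=u_Y(p)$. Using $u_X$ on the formulas with subformula $f(p)$, and $u_Y$ elsewhere, gives a valuation. This forces $X=Y$. So continuum many values are needed.\hfill$\triangle$
\end{example}

\subsection{Non-determinism}

Theorem~\ref{decide} does not extend to Nmatrices, and no computable construction can remove determinacy from Theorem~\ref{main}. We use a result of Filipe, Caleiro and Marcelino~\cite{FCM}: from a counter machine one can compute a finite Nmatrix that has exactly one theorem, a closed formula, if the machine halts, and no theorem otherwise.

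\begin{theorem}\label{nondet}
Soundness of $\M^\flat$ is undecidable for finite Nmatrices without $0$-place connectives. Moreover, no algorithm produces a finite saturated PNmatrix for $\vdash_\M$ from every finite Nmatrix $\M$ whose logic has one.
\end{theorem}
\begin{proof}
First, it is decidable whether a saturated PNmatrix with $N$ values has a theorem. Indeed, suppose that it has one and that $p$ is not one. Let $v$ realize the set of theorems, and let $Y_d$ collect the values under $v$ of the formulas in $p$ of height at most $d$. For some $d\le N$ we have $Y_d=Y_{d+1}$, so $Y_d$ is a total component. Any valuation into $Y_d$ designates the theorems, so $Y_d$ has a designated value. Thus there is a theorem in $p$ of height at most $N$, and such a theorem can be searched for.

Next we isolate theoremhood, an idea from~\cite{CFM}. Given an Nmatrix $\K$, let $\K^+$ have designated values $(x,1)$ for all $x$, and undesignated values $(x,0)$ for undesignated $x$. Its tables constrain only the first coordinate, as in $\K$. It realizes exactly the supersets of the sets realized by $\K$. So its theories are the sets containing all theorems of $\K$.

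Let $\K$ be the Nmatrix of a machine. Replace each $0$-place connective $c$ by a $1$-place connective $c'$ that ignores its argument, obtaining $\K'$. The translations $c\mapsto c'(p)$ and $c'(A)\mapsto c$ show that $\K'$ has a theorem exactly when $\K$ does. Put $\M=(\K')^+$. If $\M^\flat$ is unsound then some set is not a theory, so there is a theorem. If it is sound then it is saturated, and the first paragraph applies. So deciding soundness would decide halting.

Finally, the logic of $\K^+$ always has a finite saturated Nmatrix. If $A$ is the theorem of $\K$, take the matrix $\mathbb A$ whose values are the subformulas of $A$ and an absorbing value. Connectives act syntactically where possible and give the absorbing value otherwise, and only $A$ is designated. If there is no theorem, keep only the absorbing value. In both cases $\mathbb A$ has the same theorems as $\K$ and realizes that set, so $\mathbb A^+$ is as required. Computing any finite saturated PNmatrix for the logic of $\K^+$ would again decide halting.
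\end{proof}

\subsection{Shared connectives}

Two finite matrices with shared connectives can simulate a counter machine by taking turns. Sapir~\cite{Sapir} found an analogous phenomenon for amalgams of finite semigroups.

\begin{lemma}\label{shallow}
Over a finite signature without $0$-place connectives, let $\mathcal R$ be a finite set of finite rules in which every variable of the premises occurs in the conclusion. One can compute a finite matrix for the logic axiomatized by $\mathcal R$ together with all formulas of height above $2$.
\end{lemma}
\begin{proof}
Fix a finite set $Q$ with as many variables as a formula of height at most $2$ can have, and let $W$ be the set of such formulas in $Q$. Call $X\subseteq W$ \emph{admissible} if every rule instance with conclusion in $X$ has a premise in $X$. The values are a designated $\infty$ and the pairs $(A,X)$ with $A\in W$ and $X$ admissible. A pair is undesignated when $A\in X$. Let $c((A_1,X),\dots,(A_r,X))=(c(A_1,\dots,A_r),X)$ if this is a value, and let all other entries be $\infty$.

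Formulas of height above $2$ take the value $\infty$. If a valuation refutes the conclusion of a rule, it sends all variables of the rule to pairs with the same $X$, and admissibility gives a refuted premise. So the matrix is sound. Conversely, let a theory $T$ omit $A$. After renaming, $A\in W$. The set $X=W\setminus T$ is admissible. Sending $p\in Q$ to $(p,X)$ and the other variables to $\infty$ designates $T$ but not $A$.
\end{proof}

\begin{theorem}\label{shared}
There are two finite matrices whose combined logic is undecidable. It is undecidable whether the combined logic of two finite matrices is finite-valued.
\end{theorem}
\begin{proof}
Take a two-counter machine with initial state $s_0$ and final state $s_f$, which empties its counters before halting. The shared connectives are a $1$-place $h$, and $2$-place connectives $s,\hat s$ for each state $s$. In addition, $\Sigma_1$ has a $1$-place $a$, and $\Sigma_2$ has $1$-place connectives $b,o$. We omit some parentheses.

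If state $s$ increments the first counter and moves to $t$, take the rules
\[
\frac{s(x,y)}{\hat s(ax,y)}\qquad\frac{\hat s(x,y)}{t(bx,y)}.
\]
If it moves to $t'$ when the first counter is zero, and otherwise decrements it and moves to $t$, take
\[
\frac{s(ox,y)}{t'(ox,y)}\qquad\frac{s(bx,y)}{\hat s(x,y)}\qquad\frac{\hat s(ax,y)}{t(x,y)}.
\]
Treat the second counter symmetrically. Add the axiom $s_0(ox,ox)$ and the rule from $s_f(ox,ox)$ to $hx$. Let $\mathcal R_1$ contain the rules mentioning $a$, and $\mathcal R_2$ the others. Lemma~\ref{shallow} gives matrices $\M'_1$ and $\M_2$.

Let $\mathbb E$ be the $\Sigma_1$-matrix on $\{0,1,2\}$, with $1,2$ designated, in which $a$ is constantly $2$, $h(2)=0$, and all other entries are $1$. Then $\M_1=\M'_1\times\mathbb E$ validates $\mathcal R_1$, and $hax\vdash_{\M_1}y$. Let $\vdash$ be the combination of $\vdash_{\M_1}$ and $\vdash_{\M_2}$.

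For any formula $B$ put $0_B=oaB$ and $(m+1)_B=ba\,m_B$. Call \emph{codes} the formulas $haB$, the formulas $s(m_B,n_B)$, and the formulas $\hat s(a\,m_B,n_B)$ or $\hat s(m_B,a\,n_B)$, according to the counter on which $s$ acts. By inspection, if the conclusion of an instance of a one-premise rule is a code, then so is its premise. On codes the rules follow the machine. Let $H$ be the set of formulas $haB$, and let $F\supseteq H$ be the set of formulas from which the one-premise rules reach $H$. Then $F$ consists of codes, and it contains $s(m_B,n_B)$ exactly when the machine halts from $(s,m,n)$.

If the machine halts from $(s_0,0,0)$ then every formula is a theorem of $\vdash$, so $\vdash$ is finite-valued. Suppose that it does not. Then $F$ contains no instance of the axiom. Codes have height at most $2$ as $\Sigma_2$-formulas, so the complement of $F$ is a theory of $\vdash_{\M_2}$. Codes outside $H$ have height at most $2$ as $\Sigma_1$-formulas, and $\mathcal R_1$ does not mention $h$. So the complement of $F\setminus H$ is a theory of $\vdash_{\M'_1}$. Also, $\mathbb E$ realizes the complement of $H$, by sending variables to $1$. Pairing valuations shows that the complement of $F$ is a theory of $\vdash_{\M_1}$, hence of $\vdash$. Therefore $s(m_p,n_p)\vdash hap$ exactly when the machine halts from $(s,m,n)$.

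By Minsky's theorem~\cite{Minsky}, fix a machine and a state $s$ for which halting from $(s,m,0)$ is undecidable. Given $m$, prefix instructions that load $m$ and move to $s$. The resulting combination is finite-valued if the machine halts from $(s,m,0)$. Otherwise it is undecidable, and so not finite-valued.
\end{proof}

\section{Conclusion}\label{conc}

For finite components, the uncountable $\omega$-power is never needed. For a determinate component there are just two possibilities. Either $\M^\flat$ replaces $\M^\omega$ in all combinations, or no finite structure does and $\M^\per$ is a replacement of least cardinality. For ordinary matrices one can decide which is the case.

Two questions remain open here. Theorem~\ref{pairs} does not cover disjoint combinations in which one logic has no trigger, or neither has one of width $2$, and we do not know whether their finite-valuedness is decidable. Also, the bounds in the proof of Theorem~\ref{decide} are crude, and we have not determined the complexity of that problem.

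\begin{thebibliography}{99}
\bibitem{AL} A.~Avron and I.~Lev. Non-deterministic multiple-valued structures. \emph{Journal of Logic and Computation}, 15:241--261, 2005.
\bibitem{BLZ} M.~Baaz, O.~Lahav, and A.~Zamansky. Finite-valued semantics for canonical labelled calculi. \emph{Journal of Automated Reasoning}, 51:401--430, 2013.
\bibitem{BP} M.~Bodirsky and M.~Pinsker. Reducts of Ramsey structures. arXiv:1105.6073, 2011.
\bibitem{CFM} C.~Caleiro, P.~Filipe, and S.~Marcelino. Equivalence of finite non-deterministic logical matrices is undecidable. arXiv:2412.14057, 2024.
\bibitem{CM} C.~Caleiro and S.~Marcelino. Modular many-valued semantics for combined logics. \emph{The Journal of Symbolic Logic}, doi:10.1017/jsl.2023.22. arXiv:2202.02189.
\bibitem{CMM} C.~Caleiro, S.~Marcelino, and J.~Marcos. Combining fragments of classical logic: When are interaction principles needed? \emph{Soft Computing}, doi:10.1007/s00500-018-3584-0. arXiv:1810.05879.
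\bibitem{CMR} C.~Caleiro, S.~Marcelino, and U.~Rivieccio. Characterizing finite-valuedness. \emph{Fuzzy Sets and Systems}, 345:113--125, 2018.
\bibitem{FV} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM Journal on Computing}, 28:57--104, 1998.
\bibitem{FCM} P.~Filipe, C.~Caleiro, and S.~Marcelino. Monadicity of non-deterministic logical matrices is undecidable. In \emph{NCL 2022}. arXiv:2204.06725.
\bibitem{Foster} A.~L. Foster. Generalized ``Boolean'' theory of universal algebras, Part I. \emph{Mathematische Zeitschrift}, 58:306--336, 1953.
\bibitem{Gabbay} D.~Gabbay. \emph{Fibring Logics}. Oxford University Press, 1999.
\bibitem{GR} R.~L. Graham and B.~L. Rothschild. Ramsey's theorem for $n$-parameter sets. \emph{Transactions of the AMS}, 159:257--292, 1971.
\bibitem{HJ} A.~W. Hales and R.~I. Jewett. Regularity and positional games. \emph{Transactions of the AMS}, 106:222--229, 1963.
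\bibitem{MC} S.~Marcelino and C.~Caleiro. Disjoint fibring of non-deterministic matrices. In \emph{WoLLIC 2017}, LNCS 10388. Springer, 2017.
\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{Sapir} M.~V. Sapir. Algorithmic problems for amalgams of finite semigroups. \emph{Journal of Algebra}, 229:514--531, 2000.
\bibitem{Solecki} S.~Solecki. Abstract approach to finite Ramsey theory and a self-dual Ramsey theorem. arXiv:1104.3950, 2011.
\end{thebibliography}

\end{document}
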